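\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lh}{lh}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hlk}{\cH_{\lambda,\kappa}}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a filtered algebra to be a PBW deformation of a smash product $S\# H$, with both the relations of $S$ and the action of $H$ deformed. The field is arbitrary and $S$ is any connected graded algebra generated in degree one. There is one Jacobi identity for each element of a basis of $\Tor_3^S(k,k)$. The underlying PBW theorem holds over any base ring, with no flatness hypothesis. We also ask when an abstract isomorphism between $S\# H$ and the associated graded algebra forces the canonical map to be bijective. If $H$ is a group algebra or a stably finite Hopf algebra, this happens for all finitely generated $S$ exactly when $H$ is Hopfian.
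\end{abstract}

\title[PBW deformations beyond Koszul algebras]{PBW deformations and Hopf actions\\ beyond Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: PBW deformation, smash product, twisted tensor product, Hopf algebra, Hopfian algebra, stable finiteness}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A presentation of a filtered algebra seldom reveals how large the algebra is. Graded Hecke algebras, symplectic reflection algebras, and their relatives arise by adding lower order terms to the relations of a smash product $S\# H$, and one needs to know which such terms leave a Poincar\'e--Birkhoff--Witt (PBW) basis intact. Shepler and Witherspoon~\cite{SW} answered this question for a Hopf algebra $H$ with bijective antipode acting on a finitely generated Koszul algebra $S$ in characteristic not $2$. They deform the action as well as the relations of $S$. Their answer, a list of six identities, characterizes the \emph{strong} PBW deformations $\cH$, those for which the canonical map $S\# H\to\gr\cH$ is bijective. When $H\ot H^{\rm op}$ is Noetherian, they show that any abstract isomorphism $\gr\cH\cong S\#H$ already forces this.

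In this paper, we remove the Koszul hypothesis and examine how much of the Noetherian hypothesis is needed. We describe all strong PBW deformations of $S\#H$ for any connected graded algebra $S$ generated in degree one (see Theorem~\ref{thm:main}). The relations of $S$ may have mixed degrees, and $H$ need not preserve any space of minimal relations. The field is arbitrary, and $S\#H$ may be replaced by any graded twisted tensor product. Two conditions express compatibility with $H$, and the others are indexed by a basis of $\Tor_3^S(k,k)$. They reduce to six identities when $S$ is quadratic and this space lies in degree $3$ (see Corollary~\ref{cor:six}; two signs differ from those in~\cite{SW}). Conditions of higher degree cannot be omitted in general (see Example~\ref{ex:sharp}). Behind the criterion is a PBW theorem for arbitrary graded rings (see Theorem~\ref{thm:general}).

One would like the same criterion to hold for every Hopf algebra with the word ``strong'' deleted. This is true if algebras are classified up to filtered isomorphism. We show it is false if the presentation is fixed, even for $S=k[x]$, whenever $H$ is not Hopfian, that is, whenever $H$ has a surjective algebra endomorphism that is not injective. For group algebras and for stably finite Hopf algebras, we prove that this is the only obstruction (see Theorem~\ref{thm:weak}). In particular, it suffices for $H$ to be Noetherian on one side. Group algebras need a separate argument, since they can fail to be stably finite in positive characteristic~\cite{OpenAI,BLMM}. We do not settle the case of a Hopfian Hopf algebra that is neither stably finite nor a group algebra.

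We mention the closest earlier results. Braverman and Gaitsgory~\cite{BG} and Polishchuk and Positselski~\cite{PP} treated Koszul algebras over a field, and Berger and Ginzburg~\cite{BeGi} and Fl\o ystad and Vatne~\cite{FV} treated $N$-Koszul algebras. Walton and Witherspoon~\cite{WW} considered Hopf actions on Koszul algebras with the action left undeformed. Cassidy and Shelton~\cite{CS} showed that over a field the third Yoneda group bounds the number of Jacobi conditions needed. Ardizzoni, Saracco, and \c{S}tefan~\cite{ASS} extended that bound to a graded ring $A$ over any base ring. They assume that there is a bimodule of minimal relations, that it and $A_1$ are projective on one side, and that the deformation is given by a bimodule map, so again the action is not deformed. Positselski~\cite{Pos} does deform the bimodule structure, for Koszul rings whose components are finitely generated and projective on one side. His theorem already yields a characteristic-free criterion for Koszul $S$, and we do not claim that case as new. Theorem~\ref{thm:general} needs no Koszulity, projectivity, flatness, or bimodule of minimal relations.

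Our proofs use no chain maps between resolutions. We lift syzygies, as in noncommutative Gr\"obner basis theory~\cite{Mora}, and organize the lifting with a crossed module, as Higgins~\cite{Higgins} did for Lie algebras over commutative rings. For group algebras we adapt the $\Delta$-method (see Passman~\cite[Chapter 4]{Passman}) and the device of lifting idempotents to Witt vectors (compare Cliff~\cite{Cliff}).

\subsection*{Outline}
Section~\ref{sec:general} contains the PBW theorem over an arbitrary ring. In Section~\ref{sec:twisted} we turn to twisted tensor products and deform the action, and in Section~\ref{sec:explicit} we derive explicit PBW conditions. We compare PBW deformations with strong PBW deformations in Section~\ref{sec:weak}, using a result on group algebras proved in Section~\ref{sec:groups}.

\subsection*{Notation and Conventions}
Rings are associative and unital, $k$ is any field, and $\ot=\ot_k$. Gradings are by nonnegative integers, and a subscript $+$ denotes the part of positive degree. We write $\Tor_i(-,-)_n$ for the component of internal degree $n$. A Hopf algebra has coproduct $\Delta(h)=\sum h_1\ot h_2$, counit $\varepsilon$, and antipode $\gamma$, which need not be bijective. Actions preserve gradings.

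\section{PBW deformations over an arbitrary ring}\label{sec:general}

We show in this section that, away from the degrees of the defining relations, the first failure of the PBW property comes from a third Tor group.

\subsection*{Filtered rings and Jacobi conditions}
Fix a ring $H$ and an $H$-bimodule $W$ graded in positive degrees, and let $F=T_H(W)$ be the tensor ring. Let $E$ be a ring with an exhaustive filtration $H=E_{\le0}\subset E_{\le 1}\subset\cdots$ such that $\gr E=F$. One may take $E=F$; the extra freedom is used in Section~\ref{sec:explicit}.

Fix a set of relations $\PP\subset E\setminus H$. Each $p\in\PP$ has a filtered degree $\deg p>0$ and a leading homogeneous part $\lh(p)\in F_{\deg p}$. Put
\[
B=E/(\PP),\qquad I=(\lh(p):p\in\PP)\subset F_+,\qquad A=F/I .
\]
There is a canonical graded epimorphism $A\to\gr B$. We use the terminology of~\cite{SW}.

\begin{definition}\label{def:PBW}
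The ring $B$ is a \emph{PBW deformation} of $A$ if $\gr B\cong A$ as graded rings (as graded algebras, when working over $k$). It is a \emph{strong PBW deformation} if the canonical epimorphism is bijective.
\end{definition}

Let $J_n$ be the additive span of the products $apb$ with $p\in\PP$, $a\in E_{\le i}$, $b\in E_{\le j}$, and $i+\deg p+j\le n$. The \emph{Jacobi condition in degree $n$} is the equality
\[
J_n\cap E_{\le n-1}=J_{n-1}.
\]
The sum $M=\bigoplus_n J_n/J_{n-1}$ is a graded $F$-bimodule. The inclusions $J_n\subset E_{\le n}$ induce a bimodule map $\partial:M\to F$ with image $I$. Write $K=\Ker\partial$, so that the Jacobi condition in degree $n$ says $K_n=0$. We have
\begin{equation}\label{eq:crossed}
\partial(\xi)\,\eta=\xi\,\partial(\eta)\qquad\text{for }\xi,\eta\in M,
\end{equation}
since for homogeneous elements both sides are represented by the product of representatives. The next lemma is standard; compare~\cite{CS,ASS}.

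\begin{lemma}\label{lem:jacobi}
The ring $B$ is a strong PBW deformation of $A$ if and only if $K=0$.
\end{lemma}
\begin{proof}
Let $J=(\PP)=\bigcup_nJ_n$. The canonical map is bijective exactly when $J\cap E_{\le n}\subset J_n+E_{\le n-1}$ for all $n$. By induction, this is equivalent to $J\cap E_{\le n}=J_n$ for all $n$, and hence to the Jacobi conditions in all degrees.
\end{proof}

\subsection*{The third Tor group}
Choose a graded surjection $\pi:\Phi\to F_+$, where $\Phi$ is a free right $F$-module with a basis of elements of positive degree. Let $L=\pi^{-1}(I)$, let $\mu:L\ot_FF_+\to\Phi F_+$ be multiplication, and put $Y=\mu^{-1}(\Phi I)$. Let $Y'\subset Y$ be the additive span of the elements
\[
l\ot x\quad\text{and}\quad \phi x\ot b\qquad (l\in L,\ x\in I,\ \phi\in\Phi,\ b\in F_+).
\]

\begin{lemma}\label{lem:tor}
There is a graded isomorphism $\Tor_3^A(H,H)\cong Y/Y'$.
\end{lemma}
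\begin{proof}
Shifting dimension in each variable gives $\Tor_3^A(H,H)\cong\Tor_1^A(A_+,A_+)$. The sequence $0\to L/\Phi I\to\Phi/\Phi I\to A_+\to0$ is exact and its middle term is free over $A$. So this group is the kernel of
\[
(L\ot_FF_+)/Y'=(L/\Phi I)\ot_AA_+\longrightarrow(\Phi/\Phi I)\ot_AA_+=\Phi F_+/\Phi I .\qedhere
\]
\end{proof}

\subsection*{The obstruction map}
Suppose $K_j=0$ for all $j<n$. Then each $x\in I$ of degree less than $n$ has a unique preimage $\tilde x$ under $\partial$. By uniqueness, $\widetilde{axb}=a\tilde xb$ whenever $a,b\in F$ and $axb$ has degree less than $n$.

\begin{prop}\label{prop:obstruction}
If $K_j=0$ for all $j<n$, there is a surjection
\[
\Tor_3^A(H,H)_n\longrightarrow K_n\cap(F_+M+MF_+).
\]
\end{prop}
\begin{proof}
Since $\Phi$ is free, $\Phi I\cong\Phi\ot_FI$. Since $F_+$ and $\Phi$ lie in positive degrees, there are well-defined additive maps
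\begin{align*}
u&:(L\ot_FF_+)_n\to M_n, & u(l\ot b)&=\widetilde{\pi(l)}\,b,\\
w&:(\Phi I)_n\to M_n, & w(\phi x)&=\pi(\phi)\,\tilde x .
\end{align*}
Put $o=u-w\mu$ on $Y_n$. Both $\partial u$ and $\partial w\mu$ equal $\pi\mu$, so $o$ takes values in $K_n\cap(F_+M+MF_+)$.

{\bf The map factors through Tor.}
By \eqref{eq:crossed},
\[
o(l\ot x)=\widetilde{\pi(l)}\,x-\pi(l)\,\tilde x=0 .
\]
Also $o(\phi x\ot b)=\pi(\phi)\tilde xb-\pi(\phi)\tilde xb=0$. So $o$ is defined on $(Y/Y')_n$.

{\bf The map is onto.}
An element of $K_n\cap(F_+M+MF_+)$ has the form
\[
\xi=\sum_i\widetilde{\pi(l_i)}\,b_i-\sum_j\pi(\phi_j)\,\tilde x_j
\]
with homogeneous $l_i\in L$, $b_i\in F_+$, $\phi_j\in\Phi$, and $x_j\in I$. As $\partial\xi=0$, the element $\delta=\sum l_ib_i-\sum\phi_jx_j$ lies in $\Phi F_+\cap\Ker\pi$.

Now $F_+=W\ot_HF$, so $F_+\ot_FF_+=W\ot_HF_+$ maps injectively to $F_+$. Since $F_+\ot_FF_+\cong\Phi F_+/(\Ker\pi)F_+$, this says that $\Phi F_+\cap\Ker\pi=(\Ker\pi)F_+$. Thus $\delta=\sum l'_sb'_s$ with homogeneous $l'_s\in\Ker\pi\subset L$ and $b'_s\in F_+$. The element $y=\sum l_i\ot b_i-\sum l'_s\ot b'_s$ has $\mu(y)=\sum\phi_jx_j$. Hence $y\in Y_n$ and $o(y)=\xi$.
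\end{proof}

\begin{thm}\label{thm:general}
Let $H$ be any ring. Then $B$ is a strong PBW deformation of $A$ if and only if the Jacobi condition holds in each degree $n$ for which either $\PP$ has an element of degree $n$ or $\Tor_3^A(H,H)_n\neq0$.
\end{thm}
\begin{proof}
Necessity follows from Lemma~\ref{lem:jacobi}. Conversely, assume the stated conditions and suppose $n$ is least with $K_n\ne0$. Then $\PP$ has no element of degree $n$, so $M_n\subset F_+M+MF_+$. Also $\Tor_3^A(H,H)_n=0$. Proposition~\ref{prop:obstruction} gives $K_n=0$, a contradiction.
\end{proof}

\section{Hopf actions and twisted tensor products}\label{sec:twisted}

Let $H$ be a $k$-algebra and $S$ a connected graded $k$-algebra. A \emph{twisted tensor product} $A=S\ot_\tau H$ is a graded algebra structure on $S\ot H$, with $H$ in degree $0$, in which $S\ot1$ and $1\ot H$ are the given algebras and $(s\ot1)(1\ot h)=s\ot h$. It is determined by the map
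\[
\tau:H\ot S\to S\ot H,\qquad \tau(h\ot s)=(1\ot h)(s\ot1),
\]
which we do not assume is bijective. If $H$ is a Hopf algebra and $S$ is an $H$-module algebra, the choice $\tau(h\ot s)=\sum{}^{h_1}s\ot h_2$ gives the smash product $S\#H$.

\begin{cor}\label{cor:anyS}
For $A=S\ot_\tau H$, the condition $\Tor_3^A(H,H)_n\ne0$ in Theorem~\ref{thm:general} may be replaced by $\Tor_3^S(k,k)_n\neq0$.
\end{cor}
\begin{proof}
Let $C$ be a graded free resolution of the right $S$-module $k$. As $A$ is a free left $S$-module, $C\ot_SA$ is a free resolution of $A/S_+A=H$. Hence $\Tor^A_i(H,H)\cong\Tor_i^S(k,k)\ot H$.
\end{proof}

\subsection*{Parameter functions}
From now on $S$ is generated by $V=S_1$, which may have any dimension. Write $S=T/I_S$ with $T=T_k(V)$. Fix a graded vector space complement $\R$ to $T_+I_S+I_ST_+$ in $I_S$. The space $\R$ generates $I_S$, but $\tau$ need not preserve it.

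The tensor ring $F=T_H(A_1)$ is $T\ot H$ as a vector space, and the kernel of $F\to A$ is $I=I_S\ot H$. In particular $I$ is generated by $\R$, and in $F$ we have
\begin{equation}\label{eq:move}
HT_+\subset T_+H,\qquad HI_S\subset I_SH .
\end{equation}

\emph{Parameter functions} are linear maps
\[
\lambda:H\ot V\to H,\qquad\kappa:\R\to T\ot H
\]
with $\lambda(1\ot v)=0$ and $\kappa(\R_n)\subset T_{<n}\ot H$. We also write $\lambda(h,v)$ for $\lambda(h\ot v)$. The ring $T_H(H\ot V\ot H)$ is the free product of $T$ and $H$, and we view $T\ot H$ inside it by multiplication. Define filtered algebras
\begin{align*}
E_\lambda&=T_H(H\ot V\ot H)\big/\big(hv-\tau(h\ot v)-\lambda(h,v): h\in H,\ v\in V\big),\\
\Hlk&=E_\lambda\big/\big(r-\kappa(r):r\in\R\big).
\end{align*}
The leading parts of these two families of relations define $\cH_{0,0}=A$. So there is a canonical epimorphism $A\to\gr\Hlk$, and we use the terms of Definition~\ref{def:PBW} for it. For quadratic $S$ we have $\kappa=\alpha+\beta$ with $\alpha:\R\to V\ot H$ and $\beta:\R\to H$, and $\Hlk$ is the algebra $\cH_{\lambda,\alpha,\beta}$ of~\cite{SW}.

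\subsection*{Deforming the action}
Write $\tau(h\ot v)=\sum v_\tau\ot h_\tau$ and consider the condition
\begin{equation}\tag{I}
\lambda(hh',v)=h\,\lambda(h',v)+\sum\lambda(h,v_\tau)\,h'_\tau\qquad\text{for }h,h'\in H,\ v\in V,
\end{equation}
where the sum comes from $\tau(h'\ot v)$.

\begin{lemma}\label{lem:action}
If $H\to\Hlk$ is injective, then {\rm(I)} holds. If {\rm(I)} holds, then multiplication $T\ot H\to E_\lambda$ is bijective and $\gr E_\lambda=F$.
\end{lemma}
\begin{proof}
Expand $(hh')v$ and $h(h'v)$ using the relations of $E_\lambda$. The terms in $V\ot H$ agree because $A$ is associative. So the two sides of (I) have the same image in $E_\lambda$, which proves the first claim.

Assume (I). The relations show that $T_{\le n}\ot H$ maps onto the $n$-th filtered component of $E_\lambda$. Let $V$ act on $T\ot H$ by left concatenation. Define operators $\ell_h$ recursively by
\[
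\ell_h(1\ot h')=1\ot hh',\qquad
\ell_h(vx)=\sum v_\tau\,\ell_{h_\tau}(x)+\ell_{\lambda(h,v)}(x).
\]
They preserve the filtration, and $\ell_1$ is the identity. Suppose $\ell_h\ell_{h'}=\ell_{hh'}$ on $T_{\le n}\ot H$ for all $h,h'$, and let $x$ lie in this space. The expansion above, together with (I), gives $\ell_h\ell_{h'}(vx)=\ell_{hh'}(vx)$. By induction, $T\ot H$ is an $E_\lambda$-module. Acting on $1\ot1$ gives a left inverse to $T\ot H\to E_\lambda$. So this map is bijective, as is the natural surjection $F\to\gr E_\lambda$.
\end{proof}

\section{Explicit PBW conditions for actions on graded algebras}\label{sec:explicit}

We keep the notation of Section~\ref{sec:twisted}. When (I) holds, we identify $E_\lambda$ with $T\ot H$ and use the notation of Section~\ref{sec:general} for $E=E_\lambda$ and the relations
\[
p(r)=r-\kappa(r),\qquad 0\ne r\in\R\text{ homogeneous}.
\]

\subsection*{Normal forms}
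Fix a graded linear section $s:S\to T$ of the projection $a\mapsto\bar a$, and write $s$ also for $s\ot1:S\ot H\to E_\lambda$. Fix a graded linear map $T\to T\ot\R\ot T$, written $a\mapsto\sum b\ot r\ot c$, such that $a-s(\bar a)=\sum brc$. Assuming (I), define a linear map $\nu:E_\lambda\to S\ot H$ by recursion on the filtered degree:
\[
\nu(ah)=\bar a\ot h+\nu\Big(\sum b\,\kappa(r)\,c\,h\Big)\qquad(a\in T\text{ homogeneous},\ h\in H).
\]
Thus $\nu$ moves elements of $H$ to the right and replaces each relation $r$ by $\kappa(r)$ until a normal form is reached.

Let $J'_n\subset J_n$ be the span of the products $b\,p(r)\,c\,h$ with $h\in H$ and with $b,c\in T$ and $r\in\R$ homogeneous of total degree at most $n$. Since $ah-s(\bar a)h=\sum b\,p(r)\,ch+\sum b\,\kappa(r)\,ch$, induction gives
\begin{equation}\label{eq:nu}
x-s\nu(x)\in J'_n\qquad\text{for }x\in E_{\le n}.
\end{equation}

\subsection*{Syzygies}
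Lemma~\ref{lem:tor}, applied to $S$ over $k$ with $\Phi=T_+$, gives the classical formula
\[
\Tor_3^S(k,k)\cong\frac{I_ST_+\cap T_+I_S}{I_S^2+T_+I_ST_+}.
\]
Fix a set $\mathcal Z$ of homogeneous representatives for a basis. For each $z\in\mathcal Z$, choose two homogeneous expressions
\[
z=\sum_ia_ir_ib_i=\sum_ja'_jr'_jb'_j
\]
with $r_i,r'_j\in\R$, with $a_i,b'_j\in T$, and with $b_i,a'_j\in T_+$. Define the \emph{Jacobi element}
\[
\theta(z)=\sum_ia_i\,\kappa(r_i)\,b_i-\sum_ja'_j\,\kappa(r'_j)\,b'_j\ \in E_{\le\deg z-1}.
\]
Lastly, fix a set $\Gamma$ of algebra generators of $H$.

\begin{thm}\label{thm:main}
Let $A=S\ot_\tau H$, where $H$ is any algebra over any field and $S$ is any connected graded algebra generated in degree one. Then $\Hlk$ is a strong PBW deformation of $A$ if and only if {\rm(I)} holds and
\begin{itemize}
\item[\rm(II)] $\nu(hr)=\nu(h\,\kappa(r))$ for all $h\in\Gamma$ and $r\in\R$,
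\item[\rm(III)] $\nu(\theta(z))=0$ for all $z\in\mathcal Z$.
\end{itemize}
Every filtered algebra whose associated graded algebra is isomorphic to $A$ is isomorphic, as a filtered algebra, to some $\Hlk$ satisfying {\rm(I)--(III)}.
\end{thm}

\begin{proof}
{\bf The conditions are necessary.}
Suppose $\Hlk$ is a strong PBW deformation. Then (I) holds by Lemma~\ref{lem:action}. The map $S\ot H\to\Hlk$ induced by $s$ is injective, since its associated graded map is the canonical one. By \eqref{eq:nu}, $\nu$ therefore vanishes on the ideal generated by the $p(r)$. This ideal contains $h\,p(r)$ and
\begin{equation}\label{eq:theta}
-\theta(z)=\sum a_i\,p(r_i)\,b_i-\sum a'_j\,p(r'_j)\,b'_j .
\end{equation}
Hence (II) and (III) hold.

\smallskip
Conversely, assume (I)--(III). By Lemma~\ref{lem:jacobi}, it suffices to show that $K_n=0$ when $K_j=0$ for all $j<n$. Fix $\xi\in K_n$ and a basis $\{h_e\}$ of $H$, and put $M'=(F_+M+MF_+)_n$.

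{\bf Condition (II) and the relations of degree $n$.}
The $H$-bimodule $M_n/M'$ is generated by the classes $[p(r)]$ for $r\in\R_n$. Let $Q$ be the right submodule they generate; it contains the image of $J'_n$. By (II) and \eqref{eq:nu}, $h\,p(r)\in J'_n$ for $h\in\Gamma$ and $r\in\R_n$. So $Q$ is stable under left multiplication by $\Gamma$, and $Q=M_n/M'$.

Thus $\xi\equiv\sum_e[p(r_e)]h_e$ modulo $M'$ for some $r_e\in\R_n$. Applying $\partial$ and using \eqref{eq:move}, we obtain
\[
\sum_er_e\ot h_e\in F_+I+IF_+=(T_+I_S+I_ST_+)\ot H .
\]
By the choice of $\R$, every $r_e$ is zero. Hence $\xi\in M'$.

{\bf Condition (III) and the syzygies of degree $n$.}
Since $I_ST_+\cong I_S\ot_TT_+$ and $T_+I_S\cong T_+\ot_TI_S$, there are well-defined linear maps
\[
u:(I_ST_+)_n\to M_n,\quad u(xb)=\tilde xb,\qquad
w:(T_+I_S)_n\to M_n,\quad w(ax)=a\tilde x ,
\]
where $x\in I_S$ and $a,b\in T_+$. As in Proposition~\ref{prop:obstruction}, they agree on $(I_S^2+T_+I_ST_+)_n$. For $z\in\mathcal Z$ of degree $n$, the element $u(z)-w(z)$ is the class of $-\theta(z)$ in $J_n/J_{n-1}$, by \eqref{eq:theta}. This class is zero, because (III) and \eqref{eq:nu} give $\theta(z)\in J_{n-1}$. So $u=w$ on all of $(I_ST_+\cap T_+I_S)_n$.

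By \eqref{eq:move}, we can move elements of $H$ to the right in any element of $M'$. Hence
\[
\xi=\sum_e\big(u(z_e)-w(z'_e)\big)h_e
\]
with $z_e\in(I_ST_+)_n$ and $z'_e\in(T_+I_S)_n$. Then $0=\partial\xi=\sum_e(z_e-z'_e)\ot h_e$, so $z_e=z'_e$ for each $e$. Therefore $\xi=0$.

{\bf Every deformation occurs.}
Let $U$ be a filtered algebra, and use a given isomorphism to identify $\gr U$ with $A$. Then $U_{\le0}=H$. Choose a linear lift of $V$ to $U_{\le1}$. The element $hv-\tau(h\ot v)$, evaluated in $U$, lies in $H$; call it $\lambda(h,v)$. Multiplication maps $T_{<n}\ot H$ onto $U_{\le n-1}$, and the latter contains the image of $\R_n$. So we may choose $\kappa$ with $r=\kappa(r)$ in $U$ for all $r\in\R$.

We obtain a filtered homomorphism $\Hlk\to U$ for which the composite $A\to\gr\Hlk\to\gr U=A$ is the identity. The first map is surjective, so both are bijective. Thus $\Hlk\cong U$ is a strong PBW deformation.
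\end{proof}

\subsection*{Relations of a single degree}
When the third Tor group lies in the lowest possible degree, the normal form disappears from the criterion. The next corollary applies in particular to all $N$-Koszul algebras.

\begin{cor}\label{cor:N}
Suppose $\R\subset V^{\ot N}$ and $\Tor_3^S(k,k)$ lies in degree $N+1$. Let $P\subset E_\lambda$ be the span of the elements $(r-\kappa(r))h$ for $r\in\R$, $h\in H$. Then $\Hlk$ is a strong PBW deformation of $A$ if and only if {\rm(I)} holds, $HP\subset P$, and
\[
(\kappa\ot1-1\ot\kappa)(z)\in P\qquad\text{for all }z\in(\R\ot V)\cap(V\ot\R),
\]
with products taken in $E_\lambda$.
\end{cor}
\begin{proof}
Here $\Tor_3^S(k,k)=(\R\ot V)\cap(V\ot\R)$ and $\theta=\kappa\ot1-1\ot\kappa$. We have $J'_N=P$, and $\nu(P)=0$ by the definition of $\nu$. So $\Ker\nu\cap E_{\le N}=P$ by \eqref{eq:nu}. Apply Theorem~\ref{thm:main} with $\Gamma=H$.
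\end{proof}

For $N=2$, write $\kappa=\alpha+\beta$, let $m$ be the multiplication of $H$, and put
\[
\tau_2=(1\ot\tau)(\tau\ot1),\qquad\omega=(1\ot\tau)(\alpha\ot1)-1\ot\alpha .
\]
Note that $\tau_2(H\ot\R)\subset\R\ot H$ by \eqref{eq:move}.

\begin{cor}\label{cor:six}
Suppose $S$ is quadratic and $\Tor_3^S(k,k)$ lies in degree $3$. Then $\cH_{\lambda,\alpha+\beta}$ is a strong PBW deformation of $A$ if and only if the following hold when each summand is multiplied out in $A$:
\begin{itemize}
\item[$(1)$] $1\ot\lambda-\lambda(m\ot1)+(\lambda\ot1)(1\ot\tau)=0$,
\item[$(2)$] $\lambda(\lambda\ot1)-(\lambda\ot1)(1\ot\alpha)=1\ot\beta-(\beta\ot1)\tau_2$,
\item[$(3)$] $1\ot\alpha-(\alpha\ot1)\tau_2=\lambda\ot1+(1\ot\lambda)(\tau\ot1)$,
\item[$(4)$] $(\alpha\ot1)\omega+(1\ot\lambda)(\alpha\ot1)=1\ot\beta-\beta\ot1$,
\item[$(5)$] $(\beta\ot1)\omega=-\lambda(\beta\ot1)$,
\item[$(6)$] $\alpha\ot1-1\ot\alpha=0$.
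\end{itemize}
The domain is $H\ot H\ot V$ in $(1)$, $H\ot\R$ in $(2)$ and $(3)$, and $(\R\ot V)\cap(V\ot\R)$ in $(4)$--$(6)$. Condition $(6)$ says that $\omega$ maps the last space into $\R\ot H$, which gives meaning to $(4)$ and $(5)$.
\end{cor}
\begin{proof}
Condition (1) is (I). An element $y_2+y_1+y_0$ with $y_i\in V^{\ot i}\ot H$ lies in $P$ exactly when
\[
y_2\in\R\ot H,\qquad y_1=-(\alpha\ot1)y_2,\qquad y_0=-(\beta\ot1)y_2 .
\]
For $h(r-\kappa(r))$, the components $y_2,y_1,y_0$ are the values at $h\ot r$ of
\[
\tau_2,\qquad \lambda\ot1+(1\ot\lambda)(\tau\ot1)-1\ot\alpha,\qquad
\lambda(\lambda\ot1)-(\lambda\ot1)(1\ot\alpha)-1\ot\beta .
\]
This gives (3) and (2). For $(\kappa\ot1-1\ot\kappa)(z)$, they are the values at $z$ of
\[
\omega,\qquad(1\ot\lambda)(\alpha\ot1)+\beta\ot1-1\ot\beta,\qquad\lambda(\beta\ot1).
\]
This gives (6), (4), and (5).
\end{proof}

\begin{remark}
In \cite[Section 11]{SW} (version dated April 25, 2026), the terms $(\lambda\ot1)(1\ot\alpha)$ in (2) and $(1\ot\lambda)(\alpha\ot1)$ in (4) carry the opposite signs. The following example confirms our sign in (2). Let $H=k[y]$ act trivially on $S=k[u,v]$ and put $r=u\ot v-v\ot u$. Take
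\[
\lambda(h,u)=y\,\tfrac{dh}{dy},\qquad\lambda(h,v)=-\tfrac{dh}{dy},\qquad\alpha(r)=v,\qquad\beta=0 .
\]
The resulting algebra is $k[y]\#U(\mathfrak b)$, for the Lie algebra $\mathfrak b$ with $[u,v]=v$ acting by $u=-y\frac d{dy}$ and $v=\frac d{dy}$. So it is a strong PBW deformation. At $y\ot r$, both $\lambda(\lambda\ot1)$ and $(\lambda\ot1)(1\ot\alpha)$ take the value $-1$, and the right side of (2) is $0$.
\end{remark}

\subsection*{Conditions of higher degree are needed}
Even for quadratic algebras, the PBW property can first fail in any prescribed degree $n\geq4$.

\begin{example}\label{ex:sharp}
Let $d=n-2\ge2$. Let $S$ have generators $a$, $b$, $x_1,\dots,x_d$, and $y_i,c_i$ for $1\le i<d$, with relations
\[
ax_1,\qquad x_iy_i-c_ix_{i+1}\quad(1\le i<d),\qquad x_db .
\]
Use a degree-lexicographic order in which the $x_i$ are the largest letters. These relations and the words $g_i=ac_1\cdots c_{i-1}x_i$ for $1\le i\le d$ form a Gr\"obner basis. Indeed, the only overlaps are $g_iy_i$ for $i<d$ and $g_db$, and each reduces to zero.

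Anick's resolution~\cite{Anick} of $k$ therefore has length $3$. Its third term has one generator in each degree $3,\dots,n$. In degrees at least $3$, its second term has one generator in each degree $3,\dots,n-1$. As $S$ is quadratic, $\Tor_2^S(k,k)$ vanishes in these degrees. Hence $\Tor_3^S(k,k)$ is one-dimensional and lies in degree $n$.

Take $H=k$ and deform only the first relation, to $ax_1=1$. Conditions (1)--(6) hold, since $(\R\ot V)\cap(V\ot\R)=0$. By Proposition~\ref{prop:obstruction}, so do the Jacobi conditions in all degrees below $n$. But in the deformed algebra
\[
y_1\cdots y_{d-1}b=ax_1y_1\cdots y_{d-1}b=ac_1\cdots c_{d-1}x_db=0,
\]
whereas $y_1\cdots y_{d-1}b\ne0$ in $S$.
\end{example}

\section{PBW deformations versus strong PBW deformations}\label{sec:weak}

We now assume $V$ is finite dimensional and ask whether $\gr\Hlk\cong A$ forces the given parameters to satisfy (I)--(III). An algebra $H$ is \emph{Hopfian} if every surjective algebra endomorphism of $H$ is injective. It is \emph{stably finite} if an isomorphism of right modules $H^n\cong H^n\oplus N$ implies $N=0$. Equivalently, one-sided inverses of square matrices over $H$ are two-sided.

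\subsection*{Sufficient conditions}

\begin{prop}\label{prop:suff}
Let $H$ be a Hopfian algebra. Suppose either that $H$ is stably finite, or that $H$ is a group algebra and $A=S\#H$. If $\Hlk$ is a PBW deformation of $A$, then it is a strong PBW deformation.
\end{prop}
\begin{proof}
Compose the canonical map with an isomorphism $\gr\Hlk\cong A$ to obtain a surjective graded endomorphism $f$ of $A$. Its restriction $\sigma$ to $H$ is bijective, since $H$ is Hopfian.

Fix $d>0$ and let $n=\dim S_d$. The kernel $N$ of $f$ on $A_d=S_d\ot H$ is a subbimodule. As a right module, $A_d/N$ is $A_d$ twisted by $\sigma$, so it is free of rank $n$. Hence $H^n\cong H^n\oplus N$, and $N=0$ if $H$ is stably finite. For a group algebra, $N=0$ by Proposition~\ref{prop:group} below. So $f$, and with it the canonical map, is injective.
\end{proof}

\subsection*{Necessary conditions}
We need a consequence of a well-known argument with Hopf modules.

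\begin{lemma}\label{lem:dim}
If $H$ is an infinite dimensional Hopf algebra and $0\neq a\in H$, then $\dim aH=\dim H$ as cardinal numbers.
\end{lemma}
\begin{proof}
Let $X$ be the span of the elements $\sum x_1\phi(x_2)$ with $x\in aH$ and $\phi\in H^*$. Then $X\ne0$ and $\Delta(X)\subset X\ot H$. The identity
\[
\sum x_1\phi(x_2)\,h=\sum(xh_1)_1\,\phi\big((xh_1)_2\,\gamma(h_2)\big)
\]
shows that $X$ is a right ideal. Since $x=\sum\varepsilon(x_1)x_2$, some $x\in X$ has $\varepsilon(x)=1$. Then $1=\sum x_1\gamma(x_2)\in X$, so $X=H$. Each element of a basis of $aH$ contributes a finite dimensional subspace to $X$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:nonhopfian}
Let $H$ be a Hopf algebra that is not Hopfian, acting trivially on $S=k[x]$. Then some $\cH_{\lambda,0}$ is a PBW deformation of $S\#H$ that is not strong.
\end{prop}
\begin{proof}
Choose a nonzero ideal $\mathfrak a$ with $H/\mathfrak a\cong H$, and choose $0\ne a\in\mathfrak a$. Note that $H$ is infinite dimensional and that $a$ is not a scalar.

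There is some $c\in H$ with $ac\notin\Span\{1,a,c\}$. Otherwise, left multiplication by $a$ preserves $U=\Span\{1,a\}$, and every nonzero vector of $H/U$ is an eigenvector. Then $(a-t)H\subset U$ for some $t\in k$, contrary to Lemma~\ref{lem:dim}.

By the same lemma, $aH$ has infinite dimension at least $\dim\mathfrak a$. So there is a linear map $\lambda:H\to\mathfrak a$ with
\[
\lambda(1)=\lambda(a)=\lambda(c)=0,\qquad\lambda(ac)=a,\qquad\lambda(aH)=\mathfrak a .
\]
Let $\cH_{\lambda,0}$ be defined by the relations $[h,x]=\lambda(h)$. In this algebra,
\[
a=[ac,x]=a[c,x]+[a,x]c=0 .
\]
Then $\lambda(ah)=[ah,x]=0$ for all $h$, so the image of $\mathfrak a$ is zero. Since $\lambda(H)\subset\mathfrak a$, we conclude that $\cH_{\lambda,0}=(H/\mathfrak a)[x]$. Its associated graded algebra is isomorphic to $H[x]=S\#H$, but the canonical map kills $\mathfrak a$.
\end{proof}

\begin{prop}\label{prop:nonfinite}
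If a Hopf algebra $H$ is not stably finite, then some twisted tensor product $S\ot_\tau H$ with $S$ Koszul has a PBW deformation $\cH_{0,\kappa}$ that is not strong.
\end{prop}
\begin{proof}
Choose a surjective endomorphism $\psi$ of the right module $H^n$ with kernel $N=eH^n\neq0$, where $e=(e_{ij})$ is an idempotent matrix. The scalar matrix $\varepsilon(\psi)$ is surjective, hence invertible. Since $\psi e=0$, we get $\varepsilon(e)=0$.

Let $V$ have basis $v_1,\dots,v_n$, let $S=T/(V\ot V)$, and put $\tau(h\ot v)=\varepsilon(h)\,v\ot1$. Then $A=H\oplus H^n$, where $H^n$ is an ideal of square zero on which $H$ acts from the left through $\varepsilon$. So $\psi$ is a bimodule map and $A/N\cong A$.

The elements $w_j=\sum_iv_i\ot e_{ij}$ generate $N$. Put $\kappa(v_i\ot v_j)=w_j$. In $\cH_{0,\kappa}$,
\[
(v_1v_1)v_j=w_1v_j=0,\qquad v_1(v_1v_j)=v_1w_j=\sum_iw_ie_{ij}=w_j .
\]
Hence every $w_j$ vanishes and $\cH_{0,\kappa}=A/N$. The canonical map has kernel $N$.
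\end{proof}

These three propositions combine to give the main result of this section.

\begin{thm}\label{thm:weak}
Let $H$ be a Hopf algebra, and let $S$ range over the connected graded algebras finitely generated in degree one.
\begin{itemize}
\item[\rm(a)] Suppose $H$ is a group algebra or is stably finite. Every PBW deformation $\Hlk$ of every smash product $S\#H$ is strong if and only if $H$ is Hopfian.
\item[\rm(b)] Every PBW deformation $\Hlk$ of every twisted tensor product $S\ot_\tau H$ is strong if and only if $H$ is Hopfian and stably finite.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:weak}
Suppose the Hopf algebra $H$ is left or right Noetherian. More generally, suppose it is Hopfian and is either stably finite or a group algebra. For $S$ as in Theorem~\ref{thm:weak}, $\Hlk$ is a PBW deformation of $S\#H$ if and only if {\rm(I)--(III)} hold.
\end{cor}
\begin{proof}
A one-sided Noetherian algebra is Hopfian and stably finite. Apply Theorems~\ref{thm:main} and~\ref{thm:weak}.
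\end{proof}

\begin{remark}
Theorem~\ref{thm:weak}(a) covers all commutative Hopf algebras. It also covers all enveloping algebras of Lie algebras, since these embed in division rings~\cite{Cohn}. The conclusion of Corollary~\ref{cor:weak} fails for some finitely presented Hopf algebras: the group $\langle a,b\mid b^{-1}a^2b=a^3\rangle$ is not Hopfian~\cite{BS}, so neither is its group algebra. We do not know whether part (a) holds for every Hopf algebra.
\end{remark}

\section{Bimodules over group algebras}\label{sec:groups}

We prove here the result that replaces stable finiteness in Proposition~\ref{prop:suff}. We use B.~H.~Neumann's lemma~\cite{Neumann} that no group is a finite union of cosets of subgroups of infinite index.

\begin{prop}\label{prop:group}
Let $G$ be any group, $k$ any field, and $V$ a $kG$-module of finite dimension $n$. Make $W=V\ot kG$ a bimodule by $g(v\ot x)g'={}^gv\ot gxg'$. If $N\subset W$ is a subbimodule and $W/N\cong(kG)^n$ as a right module, then $N=0$.
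\end{prop}

\begin{proof}
Extending scalars, we may assume $k$ is algebraically closed. For a subgroup $G'$, let $\pi_{G'}:W\to V\ot kG'$ be the projection that discards group elements outside $G'$. It is right $kG'$-linear. Let $D$ be the subgroup of elements of $G$ with finitely many conjugates.

{\bf The projection $\pi_D$ preserves $N$.}
Let $w=\sum_{b\in G}v_b\ot b$ lie in $N$. As $W/N$ is free, it suffices to show that $\phi(\pi_Dw)=0$ for each right $kG$-linear map $\phi:W\to kG$ vanishing on $N$. Write $\phi(v\ot x)=\sum_{a\in G}\xi_a(v)\,ax$, a finite sum with $\xi_a\in V^*$.

Let $C$ be the centralizer of the finitely many $b\in D$ with $v_b\ne0$. It has finite index in $G$. For $g\in C$,
\begin{equation}\label{eq:delta}
0=\phi(gwg^{-1})=\sum_{a,\ b\in D}\xi_a({}^gv_b)\,ab+\sum_{a,\ b\notin D}\xi_a({}^gv_b)\,agbg^{-1}.
\end{equation}
Fix $c\in G$ and let $\chi(g)$ be the coefficient of $c$ in the first sum. Then $\chi(1)$ is the coefficient of $c$ in $\phi(\pi_Dw)$. Suppose $\chi(1)\neq0$, and let $X=\{g\in C:\chi(g)\ne0\}$.

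If $g\in X$, then by \eqref{eq:delta} we have $gbg^{-1}=a^{-1}c$ for one of finitely many pairs $(a,b)$ with $b\notin D$. The centralizer of such a $b$ in $C$ has infinite index in $C$. So $X$ lies in a finite union of left cosets of subgroups of infinite index.

On the other hand, $\chi$ is a sum of matrix coefficients of $V$. Its translates $g\mapsto\chi(yg)$ for $y\in C$ therefore span a finite dimensional space, and the translates by some $y_1,\dots,y_t$ span this space. For each $g\in C$, the translate by $g^{-1}$ is nonzero at $g$, so some $\chi(y_ig)$ is nonzero. Hence $C=\bigcup_iy_i^{-1}X$, contrary to Neumann's lemma. Thus $\pi_D(N)\subset N$.

{\bf Descent to a virtually abelian subgroup.}
Each $w\in W$ equals $\sum_g\pi_D(wg^{-1})g$, with $g$ running over representatives of the cosets $Dg$. So $N$ is generated as a right module by $N\cap(V\ot kD)$. It is a direct summand of the right module $W$, so finitely many of these elements generate it. They lie in $V\ot kG_0$ for some finitely generated subgroup $G_0\subset D$. Let $N_0$ be the right $kG_0$-module they generate.

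We have $N=N_0\,kG$ and $\pi_{G_0}(N)=N_0$. Composing a right $kG$-linear retraction $W\to N$ with $\pi_{G_0}$ shows that $N_0$ is a direct summand of $V\ot kG_0$. Hence $N=e(kG)^n$ for an idempotent $e\in M_n(kG_0)$.

Each generator of $G_0$ has a centralizer of finite index. So the center of $G_0$ has finite index and is finitely generated. It therefore contains a free abelian subgroup $Z$ of finite rank, with $m=[G_0:Z]$ finite.

{\bf A trace computation.}
If $k$ has characteristic $0$, put $\Lambda=k$. If $k$ has characteristic $p>0$, let $\Lambda$ be the ring of Witt vectors over $k$ of length $j$, where $p^j>nm$. In either case $\Lambda\to k$ has nilpotent kernel, and the integers $1,\dots,nm$ are nonzero in $\Lambda$.

Lift $e$ to an idempotent $\hat e\in M_n(\Lambda G_0)$. We have $N\oplus(kG)^n\cong(kG)^n$, and finitely generated projective modules that are isomorphic modulo a nilpotent ideal are isomorphic. Hence
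\[
\hat e(\Lambda G)^n\oplus(\Lambda G)^n\cong(\Lambda G)^n .
\]
For a square matrix $x$ over $\Lambda G$, let $\tr(x)\in\Lambda$ be the sum of the coefficients of $1_G$ in its diagonal entries. Since $\tr(xy)=\tr(yx)$, the trace of an idempotent is an additive isomorphism invariant of the projective module it defines. So $\tr(\hat e)=0$.

Now view $\hat e$ as an endomorphism of $(\Lambda G_0)^n$, a free module of rank $nm$ over the commutative ring $\Lambda Z$. This ring has connected spectrum, being a domain modulo a nilpotent ideal. So the image of $\hat e$ has a constant rank $r\le nm$, and the trace of $\hat e$ over $\Lambda Z$ is $r\cdot1$.

Left multiplication by $g\in G_0$ on $\Lambda G_0$ has trace $mg$ over $\Lambda Z$ if $g\in Z$, and trace $0$ otherwise. Comparing coefficients of $1_G$ gives $r\cdot1=m\tr(\hat e)=0$ in $\Lambda$. Hence $r=0$, so $e=0$ and $N=0$.
\end{proof}

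\end{document}
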